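\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title[On the irregularity of the variety of inflection points]{On the irregularity of the variety of inflection points of plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kulikov's theorem that the smooth models of the variety of inflection points of plane cubics have irregularity zero. After the marked point is translated to the origin, the two equations of this variety can be solved for two coefficients of the cubic. This shows that the variety is irreducible and contains $\mathbb C^9$ as a Zariski open subset. The argument uses no special property of cubics and applies to plane curves of every degree $d\geq 3$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

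\section{Introduction}

It has been known since the work of O.~Hesse \cite{He} that the inflection points of a smooth plane curve are cut out on it by the determinant of the second derivatives of its equation. A smooth cubic has nine such points, and as the cubic varies they sweep out a nine-sheeted covering of the space of smooth cubics. The monodromy of this covering was determined by J.~Harris \cite{Ha}. We are concerned with its natural compactification.

Let $\mathbb P^9$ be the space of nonzero complex cubic forms $F(z_1,z_2,z_3)$ up to proportionality. Put $H_F=\det(\partial^2F/\partial z_i\partial z_j)$ and
$$\mathcal I=\{(F,\overline z)\in\mathbb P^9\times\mathbb P^2\mid F(\overline z)=H_F(\overline z)=0\}.$$
This is the {\it variety of inflection points} of plane cubics. Singular, reducible and non-reduced cubics are all included. The main result of Vik.\,S.~Kulikov's paper \cite{Ku} is the following.

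\begin{thm}[{\cite[Theorem 4]{Ku}}]\label{kul}
If $\mathfrak I$ is a resolution of singularities of $\mathcal I$, then its irregularity $q(\mathfrak I)=\dim H^1(\mathfrak I,\mathcal O_{\mathfrak I})$ is zero.
\end{thm}

Kulikov studies the projection $\mathcal I\to\mathbb P^9$. He finds its local monodromy groups, computes the invariants of the normalized surface lying over a general net of cubics, proves that this surface is regular, and passes from the surfaces to $\mathfrak I$.

The simplest earlier proof known to us is due to V.\,L.~Popov \cite{P1}, who showed that $\mathcal I$ is unirational and hence that $H^p(\mathfrak I,\mathcal O_{\mathfrak I})=0$ for all $p>0$. His proof of unirationality takes four results as input:
\begin{itemize}
\item[$(i)$] every smooth cubic can be brought to Hesse normal form;
\item[$(ii)$] the projective automorphisms of such a cubic act transitively on its inflection points;
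\item[$(iii)$] the variety $PGL(3,\mathbb C)$ is rational;
\item[$(iv)$] the variety $\mathcal I$ is irreducible.
\end{itemize}
For $(iv)$ one must in particular exclude components lying over the singular cubics. A detailed proof is given in \cite[\S 2]{P2}. It uses the classification of the orbits of singular cubics, the quotient of the space of cubic forms by $SL(3,\mathbb C)$, and the transitivity of the monodromy. In the same paper Popov identifies $\mathcal I$ birationally with a homogeneous fibre space and proves that it is rational.

The proof below needs none of $(i)$--$(iv)$ as input. We obtain the irreducibility and the rationality of $\mathcal I$ together, from one $3\times 3$ determinant. These two statements are Popov's theorems \cite[Theorems 1 and 3]{P2}; what we offer is a shorter route to them and to Theorem \ref{kul}.

The ingredients are classical. The idea of fixing the point and varying the curve appears in \cite{Ha}, where the triples (curve, point, line with contact of order at least three) are fibred in linear spaces over the variety of flags. Our open set $\mathbb C^9$ can be viewed as an affine chart of that fibration. The evaluation of the Hessian at a coordinate point is the usual computation behind Hesse's criterion (see, for example, \cite[Problem 5.23]{F}). Applied to the whole family, it describes $\mathcal I$ itself, including the pairs $(F,\overline z)$ in which $\overline z$ is a singular point of the curve. Thus no auxiliary variety has to be compared with $\mathcal I$.

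Section \ref{forms} contains the one general fact that we need. In Section \ref{proj} we solve the equations of $\mathcal I$. In Section \ref{van} we deduce Theorem \ref{kul} in a stronger form (Theorem \ref{main}) and extend it to curves of higher degree.

\section{Holomorphic forms on rational varieties}\label{forms}

The next statement is standard, and the same argument ends the proof in \cite{P1}. It rests on two facts from \cite[Ch.~0, \S 7]{GH}. First, Hodge symmetry gives
\begin{equation}\label{hodge}
\dim H^p(M,\mathcal O_M)=\dim H^0(M,\Omega^p_M)
\end{equation}
for every smooth complex projective variety $M$. (This remains true for smooth complete $M$, see \cite[(5.3)]{D}.) Second, $H^0(\mathbb P^n,\Omega^p_{\mathbb P^n})=0$ for $p>0$.

\begin{claim}\label{rat}
If a smooth complete variety $M$ is rational, then $H^p(M,\mathcal O_M)=0$ for all $p>0$.
\end{claim}

\begin{proof}
Let $\omega$ be a holomorphic $p$-form on $M$ and let $\varphi:\mathbb P^n\dashrightarrow M$ be a birational map. Since $\mathbb P^n$ is smooth and $M$ is complete, $\varphi$ is regular outside a closed subset of codimension at least two. By Hartogs' theorem, $\varphi^*\omega$ extends holomorphically to $\mathbb P^n$, so it is zero. Hence $\omega$ vanishes on a dense open subset of $M$, and $\omega=0$. Now apply (\ref{hodge}).
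\end{proof}

\section{The projection of $\mathcal I$ to the plane}\label{proj}

\subsection{The equations over an affine chart.}
For $k=1,2,3$ let $U_k\subset\mathcal I$ be the open subset where $z_k\neq 0$. Let $b_{i,j}$, where $i,j\geq 0$ and $1\leq i+j\leq 3$, be homogeneous coordinates in $\mathbb P^8$, and let $Y\subset\mathbb P^8$ be the zero set of
$$P=b_{2,0}b_{0,1}^2-b_{1,1}b_{1,0}b_{0,1}+b_{0,2}b_{1,0}^2 .$$

\begin{claim}\label{prod}
The set $U_3$ is isomorphic to $Y\times\mathbb C^2$.
\end{claim}

\begin{proof}
Given a cubic form $F$ and a point $\overline z=(x,y,1)$, put
$$G(u,v,w)=F(u+xw,\,v+yw,\,w)=\sum_{0\leq i+j\leq 3}b_{i,j}u^iv^jw^{3-i-j}.$$
The map $(F,x,y)\mapsto(G,x,y)$ is an automorphism of $\mathbb P^9\times\mathbb C^2$; its inverse is given by the same substitution with $-x,-y$ in place of $x,y$. We have $F(x,y,1)=G(0,0,1)=b_{0,0}$. By the chain rule, a linear substitution multiplies the Hessian by the square of its determinant, which here is $1$. Therefore
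\begin{equation}\label{det}
H_F(x,y,1)=H_G(0,0,1)=\det\begin{pmatrix}
2b_{2,0}& b_{1,1}& 2b_{1,0}\\
b_{1,1}& 2b_{0,2}& 2b_{0,1}\\
2b_{1,0}& 2b_{0,1}& 6b_{0,0}
\end{pmatrix}.
\end{equation}
For $b_{0,0}=0$ this determinant equals $-8P$. So our automorphism takes $U_3$ onto the set $\{b_{0,0}=P=0\}$. These equations do not involve $x$ and $y$, and they define $Y\times\mathbb C^2$.
\end{proof}

\subsection{Irreducibility and rationality.}

\begin{prop}\label{cell}
The variety $\mathcal I$ is irreducible and contains a Zariski open subset isomorphic to $\mathbb C^9$.
\end{prop}

\begin{proof}
The polynomial $P$ has degree one in $b_{2,0}$. In any factorization of $P$ into two factors, one factor is therefore free of $b_{2,0}$ and divides both $b_{0,1}^2$ and $b_{0,2}b_{1,0}^2-b_{1,1}b_{1,0}b_{0,1}$. The latter is not divisible by $b_{0,1}$, so this factor is constant. Thus $Y$ is irreducible, and by Claim \ref{prod} so is $U_3$.

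Permutations of $z_1,z_2,z_3$ preserve $\mathcal I$, so $U_1$ and $U_2$ are irreducible as well. The three sets $U_k$ cover $\mathcal I$, and they all contain the point $\bigl((z_1-z_2)^3,(1,1,1)\bigr)$. Hence the open set $U_3\cap U_k$ is nonempty, and so dense, in each $U_k$. It follows that $U_3$ is dense in $\mathcal I$, and $\mathcal I$ is irreducible.

Finally, in the affine chart $\mathbb C^8\subset\mathbb P^8$ where $b_{0,1}=1$, the hypersurface $Y$ is the graph
$$b_{2,0}=b_{1,1}b_{1,0}-b_{0,2}b_{1,0}^2,$$
which is isomorphic to $\mathbb C^7$. By Claim \ref{prod}, $U_3$ contains an open subset isomorphic to $\mathbb C^7\times\mathbb C^2$.
\end{proof}

\section{Vanishing of the irregularity}\label{van}

\subsection{The case of cubic curves.}
Theorem \ref{kul} is contained in the case $p=1$ of the following statement.

\begin{thm}\label{main}
Let $\mathfrak I$ be any smooth complete variety birational to $\mathcal I$. Then $H^p(\mathfrak I,\mathcal O_{\mathfrak I})=0$ for all $p>0$. In particular, $q(\mathfrak I)=0$.
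\end{thm}

\begin{proof}
By Proposition \ref{cell} the variety $\mathfrak I$ is rational, so Claim \ref{rat} applies.
\end{proof}

\subsection{On curves of higher degree.}
Let $d\geq 3$ and $N=d(d+3)/2$. Define $\mathcal I_d\subset\mathbb P^N\times\mathbb P^2$ by the equations $F(\overline z)=H_F(\overline z)=0$, where $F$ now has degree $d$.

\begin{thm}
The variety $\mathcal I_d$ is irreducible and contains a Zariski open subset isomorphic to $\mathbb C^N$. Every smooth complete variety $M$ birational to $\mathcal I_d$ satisfies $H^p(M,\mathcal O_M)=0$ for all $p>0$.
\end{thm}

\begin{proof}
In the proof of Claim \ref{prod} write $G=\sum b_{i,j}u^iv^jw^{d-i-j}$. The last row and the last column of the matrix in (\ref{det}) become
$$\bigl((d-1)b_{1,0},\ (d-1)b_{0,1},\ d(d-1)b_{0,0}\bigr),$$
and the other entries are unchanged. For $b_{0,0}=0$ the determinant is $-2(d-1)^2P$, with the same polynomial $P$. Hence $U_3\simeq Y\times\mathbb C^2$, where now $Y=\{P=0\}\subset\mathbb P^{N-1}$. The proof of Proposition \ref{cell} applies with $(z_1-z_2)^d$ in place of $(z_1-z_2)^3$, and the graph in it is isomorphic to $\mathbb C^{N-2}$. The last assertion follows from Claim \ref{rat}.
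\end{proof}

\end{document}
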